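# Aging of the Kardar-Parisi-Zhang equation after a quench of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (1+1)-dimensional Kardar-Parisi-Zhang equation is analysed rigorously after a quench from temperature $T_0$ to temperature $T$. One formula is shown to give the two-times roughness up to constants that depend neither on $T_0/T$, nor on the system size, nor on the two times. For deep quenches the leading term is determined exactly. The quasi-equilibrium regime then ends at $\Delta t\sim t_wT/T_0$, long before $\Delta t\sim t_w$, and gives way to a ballistic regime through an explicit crossover function. Two growing lengths with ratio $T_0/T$ appear, and the scattering function decays as a power law. On a ring the saturation roughness passes through the value $L^4/(720t_w^2)$, whatever the initial temperature.

## 1. Introduction

An elastic line whose temperature is suddenly changed equilibrates slowly, and it ages in the meantime. For the linear Edwards-Wilkinson (EW) equation this process can be computed completely [1]. For the Kardar-Parisi-Zhang (KPZ) equation [2], Bustingorry [3] simulated quenches with $T_0/T=0$ and $5$, and concluded that the EW picture survives once the exponents are replaced. In that picture the two-times roughness has the multiplicative form $w^2\sim t_w^{2/3}f_1(\Delta t/t_w)$. It passes between two $\Delta t^{2/3}$ asymptotes around $\Delta t\sim t_w$ and saturates at order $L$.

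Time correlations have since been studied intensively. For last passage percolation, the predictions of Ferrari and Spohn [4] led to theorems for several initial conditions [5, 6]. The closest to the present work is that of Ferrari and Occelli [5], who showed that the close-time behaviour is the stationary one for Brownian initial data of any fixed amplitude. For the KPZ equation on the line, aging is proved for narrow wedge [7] and stationary [8] data. On a ring, the stationary height variance is known when $L$ is at most a small multiple of $t^{2/3}$ [9], and scaling limits of discrete models have recently been constructed [10].

These results keep the amplitude of the initial condition fixed, so they do not say how aging depends on the depth of the quench. At the other extreme lies the noiseless problem, decaying Burgers turbulence, whose scaling laws are classical [11, 12]. Chhita, Ferrari and Spohn [13] connected the two for the one-time distribution, by taking first the time and then the amplitude to infinity.

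The aim of this work is to treat both times, the size and the quench depth together, in any order of limits. In the natural units of the equation, the basic result is

$$
w(\Delta t,t_w)\asymp\min\{\Delta t^{1/3},L^{1/2}\}+\int_{t_w}^{t_w+\Delta t}\min\Big\{\Big(\frac{T_0}{Tr}\Big)^{2/3},\frac{L^2}{r^2}\Big\}\,dr ,
$$

where $\asymp$ denotes upper and lower bounds with universal constants. Exact asymptotics are obtained wherever the second term dominates and, on the line, across the crossover between the two terms. Section 2 sets up the model and the estimates. Section 3 treats the four observables of [3], and section 4 contains the conclusions.

## 2. Analytical details

### 2.1. Model and protocol

Let $\nu$ be the elastic constant, $\lambda$ the coefficient of the squared slope and $2T$ the noise strength. Lengths, times and heights are measured in the units $\nu^3/(\lambda^2T)$, $\nu^5/(2\lambda^4T^2)$ and $\nu/\lambda$. The equation becomes

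$$
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad h(0,x)=\sigma b(x),\qquad \sigma^2=T_0/T. \tag{1}
$$

Here $\xi$ is a standard white noise of spatial period $L\in[1,\infty]$. The function $b$ is an independent Brownian bridge of length $L$, extended periodically, or a two-sided Brownian motion if $L=\infty$. The Cole-Hopf solution is used, with $t/24$ added to the height.

Brackets denote the average over all randomness. Write $t=t_w+\Delta t$ and

$$
D(x)=h(t,x)-h(t_w,x).
$$

This field is stationary in $x$. The symbol $\delta$ subtracts from a field its spatial average, or its mean if $L=\infty$. By stationarity,

$$
\|\delta D(0)\|_p\le2\|D(0)\|_p,\qquad \|D(x)-D(0)\|_2\le2\|\delta D(0)\|_2. \tag{2}
$$

Throughout, $\Delta t\ge1$ and $t_w\in\{0\}\cup[1,\infty)$, which leaves out only the microscopic transient. In proofs, $s=t_w$ and $\tau=\Delta t$. The following scales will recur:

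$$
v(r)=\min\{\sigma^{2/3}r^{-1/3},L/r\},\qquad \ell(r)=rv(r),\qquad t_0=L^{3/2}/\sigma .
$$

For a random variable, $X=O(m)$ means $\|X\|_p\le C_pm$ for every finite $p$, with $C_p$ depending only on $p$. Along a sequence of parameters, $X=o(m)$ means $\|X\|_p/m\to0$ for every $p$. The latter follows from $X=O(m)$ and convergence of $X/m$ to zero in probability. The sign $\simeq$ means that a ratio tends to one.

### 2.2. Known results

Let $p_t$ be the heat kernel and $p_t(x-y)e^{\eta_t(x,y)}$ the Cole-Hopf propagator on $\mathbb R$, driven by the periodic noise. The solution with initial profile $f$ is

$$
h^f(t,x)=\log\int_{\mathbb R}p_t(x-y)e^{\eta_t(x,y)+f(y)}dy. \tag{3}
$$

The normalized integrand defines the polymer endpoint measure $\mu^f_{t,x}$. The superscript is omitted for $f=\sigma b$. Let $H_\theta$ be the solution started from $b'(y)+\theta y$, where $b'$ is an independent copy of $b$. The following facts are taken from the literature.

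**(K1)** The propagator is continuous and positive, and it is independent over disjoint time intervals. The law of $\eta_t$ is invariant under separate translations of $x$ and $y$, under their exchange, and under reflection [14, 15]. In particular, as processes in $x$,

$$
H_\theta(t,x)\overset{d}=H_0(t,x+\theta t)+\theta x+\theta^2t/2. \tag{4}
$$

**(K2)** For $x<x'$, the ratio of the propagators at $(x',y)$ and $(x,y)$ is non-decreasing in $y$. This is the Karlin-McGregor property [14], which holds for any smooth potential and passes to the limit. Hence $\mu^f_{t,x}$ increases stochastically with $x$, and $H_{\theta'}-H_\theta$ is non-decreasing in $x$ for $\theta'>\theta$.

**(K3)** The profile $H_0(t,\cdot)-H_0(t,0)$ has the law of $b$ [16], and $\langle H_0(t,x)\rangle=-t/(2L)$ [17].

**(K4)** For $L=\infty$ and $t\ge1$, $\langle\exp[t^{-1/3}\sup_{|y|\le t^{2/3}}\eta_t(0,y)]\rangle\le C$. Indeed, in units of $t^{1/3}$, both the one-point value [18] and the local oscillation [7, theorem 1.3] exceed a large $u$ with probability at most $e^{-cu^{3/2}}$.

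**(G1)** Kahane's inequality [19]: for a centred Gaussian field $X$, the mean of a concave function of $\int e^{X-\langle X^2\rangle/2}$ decreases when the covariance of $X$ increases pointwise.

**(G2)** The Paouris-Valettas inequality [20]: if $F$ is a convex function of a Gaussian vector, with median $F_*$, then $P(F<F_*-u\langle(F-F_*)_+\rangle)\le e^{-cu^2}$. Hence its negative part obeys $\|F_-\|_p\le C_p\langle|F|\rangle$.

Two elementary estimates are also needed.

**(M)** If $\psi$ has stationary increments and $\sup_{|y|\le R}|\psi(y)-\psi(0)|=O(m)$, then $|\psi(y)-\psi(0)|\le G(1+|y|/R)$ for all $y$, with $G=O(m)$. This is the maximal ergodic inequality, applied to the oscillations over consecutive windows.

**(E)** Let $d\ge\sqrt t$, $M\ge1$ and $|\psi(y)|\le M(d^2/t)(1+|y|/d)$. Then $|\log\int p_te^\psi|\le3M^2d^2/t$, and at least half of the integral comes from $|y|\le8Md$.

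For (E), Jensen's inequality bounds the integral below by $e^{-2Md^2/t}$, and Gaussian integration bounds it above. For $|y|>8Md$ one has $\psi\le y^2/4t$, so this region contributes at most $\sqrt2e^{-16M^2d^2/t}$.

### 2.3. Comparison with equilibrium

An equilibrium bound is needed first, in a range of $L$ that [9] does not cover.

**Lemma 1.** *For $1\le t\le2L^{3/2}$, $H_0(t,x)=O(t^{1/3}+|x|^{1/2})$.*

*Proof.* By (K3) it suffices to take $x=0$. Put $\alpha=t^{-1/3}$ and $J_n=t^{2/3}[n-\frac12,n+\frac12]$.

After mollification by a non-negative kernel, the covariance of the periodic noise is a sum of translates of the covariance on the line, and so dominates it. Fix $b'$ and apply (G1) to the Feynman-Kac formula with the concave function $z^\alpha$. This replaces the periodic noise by that of the line, and the mollification can then be removed. Subadditivity of $z^\alpha$ and (K4) give

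$$
\langle e^{\alpha H_0(t,0)}\rangle\le C\sum_n\Big\langle\Big(\int_{J_n}p_te^{b'}\Big)^\alpha\Big\rangle\le C\sum_ne^{-(|n|-1/2)_+^2/2+C(1+|n|)}\le C.
$$

Thus the positive part of $H_0(t,0)$ is $O(t^{1/3})$. Its mean is at least $-t^{1/3}$ by (K3), so $\langle|H_0(t,0)|\rangle\le Ct^{1/3}$.

Finally, $H_0(t,0)$ is an $L^1$ limit of free energies depending on finitely many Gaussian variables. These are convex functions, so (G2) bounds the negative part. ∎

The next lemma confines a profile between two tilted stationary ones. The idea is due to Cator and Pimentel [21] and is also used in [5]. Here the central tilt is left free, so that it can later follow the initial condition.

**Lemma 2.** *Let $1\le t\le2L^{3/2}$, $\theta\in\mathbb R$, $R>0$, $K\ge2$ and $d\ge R+Kt^{2/3}$. Put $\theta_\pm=\theta\pm2d/t$ and*

$$
\beta(x)=H_\theta(t,x)-H_\theta(t,0)-\theta x,\qquad Q(\rho)=\big[H_{\theta_+}(t,x)-H_{\theta_-}(t,x)\big]_{x=-\rho}^{x=\rho}.
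$$

*Then $\beta$ has the law of $b$, $Q\ge0$, $\langle Q(\rho)\rangle=8\rho d/t$ and $Q(\rho)=O(\rho^{1/2}+\rho d/t)$. Outside an event of probability at most $C_pK^{-p}$, every $f$ for which both measures $\mu^f_{t,\pm R}$ give mass at least $\frac12$ to $[\theta t-d,\theta t+d]$ satisfies*

$$
|h^f(t,x)-h^f(t,0)-\theta x-\beta(x)|\le Q(\rho)+\log4,\qquad |x|\le\rho\le R. \tag{5}
$$

*The weight $e^f$ may be a point mass.*

*Proof.* The properties of $\beta$ and $Q$ follow from (K2), (K3) and (4). With $\alpha=Kt^{-1/3}$,

$$
\mu^{b'}_{t,0}(\pm y>Kt^{2/3})\le\exp[H_{\pm\alpha}(t,0)-H_0(t,0)-K^2t^{1/3}].
$$

By (4) and lemma 1, the exponent is $-K^2t^{1/3}/2+O(K^{1/2}t^{1/3})$. The left side therefore exceeds $\frac12$ with probability at most $C_pK^{-p}$.

By (K1), the endpoint measure $\mu^\pm_{t,x}$ of $H_{\theta_\pm}$ is distributed as $\mu^{b'}_{t,0}$ shifted by $x+\theta_\pm t$. Hence, outside an event of the stated probability, $\mu^+_{t,-R}[\theta t+d,\infty)\ge\frac12$ and $\mu^-_{t,R}(-\infty,\theta t-d]\ge\frac12$.

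Take $-R\le x<x'\le R$ and $a=\theta t+d$. Let $\varrho$ be the ratio in (K2) at $y=a$. Its monotonicity gives

$$
e^{h^f(t,x')-h^f(t,x)}\mu^f_{t,x'}(-\infty,a]\le\varrho\le\frac{e^{H_{\theta_+}(t,x')-H_{\theta_+}(t,x)}}{\mu^+_{t,x}[a,\infty)}.
$$

Both masses are at least $\frac12$ by stochastic monotonicity. So the increment of $h^f$ is at most that of $H_{\theta_+}$ plus $\log4$. Likewise it is at least that of $H_{\theta_-}$ minus $\log4$. The increment of $H_\theta$ lies between those of $H_{\theta_\pm}$, which proves (5). ∎

**Lemma 3.** *For $1\le t\le2L^{3/2}$ there is $\Xi=O(1)$ such that $|\eta_t(0,y)|\le\Xi\,(t^{1/3}+|y|t^{-1/3})$ for all $y$.*

*Proof.* Apply lemma 2 to a point mass at the origin, with $\theta=0$, $R=t^{2/3}$ and $d=(K+1)R$. The oscillation of $\eta_t(\cdot,0)$ on $[-R,R]$ exceeds $K^2t^{1/3}$ with probability at most $C_pK^{-p}$, so it is $O(t^{1/3})$. By (K1) the same holds for $\eta_t(0,\cdot)$.

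Now (M) gives the claimed bound for $\eta_t(0,y)-\eta_t(0,0)$, and also for $b'(y)$. Then (E) with $d=t^{2/3}$ gives $H_0(t,0)-\eta_t(0,0)=O(t^{1/3})$, and lemma 1 concludes. ∎

**Lemma 4.** *For all $\sigma\ge0$ and $t\ge1$, the solution of (1) has the following properties.*

*(a) If $t\le2L^{3/2}$, then $h(t,0)=O((1+\sigma^{4/3})t^{1/3})$. Moreover $\mu_{t,0}$ gives mass at least $\frac12$ to $|y|\le X(t^{2/3}+\ell(t))$, with $X=O(1)$.*

*(b) If $1\le R\le3\min\{t^{2/3},L\}$, then $\sup_{|x|\le R}|h(t,x)-h(t,0)|=O(R^{1/2}+Rv(t))$.*

*(c) If $L<\infty$, then $\max h(t,\cdot)-\min h(t,\cdot)=O(L^{1/2}+L^2/t)$.*

*Proof.* (a) For $d=(1+\sigma^{2/3})t^{2/3}$ one has $\sigma d^{1/2}\le d^2/t$. By (M) and lemma 3, (E) applies to (3) with $M=O(1)$. This bounds $h(t,0)$ and confines half of the mass to a distance $O(d)$.

There is a second confinement, valid for every periodic initial profile. For $|y|\le L/2$, lemma 3 bounds the ratio of the endpoint densities at $y+nL$ and $y$ by

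$$
\exp\{(L^2/t)[-(n^2-|n|)/2+C\Xi(1+|n|)]\}.
$$

Since $L^2/t\ge\frac12$, half of the mass lies within a distance $O(L)$. The better of the two bounds gives (a).

(b) By stationarity of the increments, $R\le\min\{t^{2/3},L\}$ may be assumed. For $t\le L^{3/2}$, use lemma 2 with $\theta=0$ and $d=R+K(t^{2/3}+\ell(t))$. By (a), its hypothesis fails with probability at most $C_pK^{-p}$. Since $Rt^{-1/3}\le R^{1/2}$, the supremum exceeds $K^2(R^{1/2}+Rv(t))$ with probability at most $C_pK^{-p}$.

For $t>L^{3/2}$, restart the equation at time $t-L^{3/2}$ and use the second confinement. The same argument gives $O(R^{1/2})$.

(c) Cover the ring by windows of length $\min\{t^{2/3},L\}$ and add the bounds (b). ∎

These estimates control a short time step. Let $s\ge1$ and $1\le\tau\le\min\{3s,2L^{3/2}\}$. Put $\psi(y)=h(s,y)-h(s,0)$, and let $\eta'(y)$ be the analogue of $\eta_\tau(0,y)$ for the time interval $[s,s+\tau]$. Then

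$$
D(0)=\log\int p_\tau(y)e^{\eta'(y)+\psi(y)}dy. \tag{6}
$$

With $\omega=v(s)+\tau^{-1/3}$, lemma 3, lemma 4(b) at $R=\tau^{2/3}$, and (M) give

$$
|\eta'(y)|+|\psi(y)|\le M\tau\omega^2\Big(1+\frac{|y|}{\tau\omega}\Big),\qquad 1\le M=O(1). \tag{7}
$$

Hence (E) applies with $d=\tau\omega$, and

$$
D(0)=O(\tau^{1/3}+\tau v(s)^2). \tag{8}
$$

### 2.4. Deep quenches

Dropping both noise and elasticity in (1) leaves the Hopf-Lax solution

$$
\hat h(t,x)=\max_y[\sigma b(y)-(x-y)^2/2t],
$$

with maximizer $\hat y(t,x)$. Hats denote quantities built from $\hat h$. Periodicity gives $|\hat y(t,0)|\le L/2$, and (M) gives $\hat y(t,0)=O((\sigma t)^{2/3})$. Together with the formula for the time derivative of a maximum, this yields

$$
\hat y(t,0)=O(\ell(t)),\qquad \hat D(x)=\int_s^t\frac{(\hat y(u,x)-x)^2}{2u^2}du. \tag{9}
$$

Consider a sequence of parameters with reference times $r>0$, and write $\ell=\ell(r)$ and $N=\ell^2/r$. The sequence is called *deep* if $N/(1+r^{1/3})\to\infty$. Then $r^{2/3}\ll\ell\le L$.

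By Brownian scaling, $\sigma b(\ell z)=Na\,b_\Lambda(z)$, where $b_\Lambda$ is a periodic bridge of length $\Lambda$ and

$$
a=\max\{1,r/t_0\},\qquad\Lambda=\max\{1,(t_0/r)^{2/3}\}.
$$

All these bridges can be built from one Brownian motion $W$, by setting $b_\Lambda(z)=W(z)-z[W(\Lambda/2)-W(-\Lambda/2)]/\Lambda$ for $|z|\le\Lambda/2$. They then depend continuously on $\Lambda\in[1,\infty]$, locally uniformly in $z$, and share a linear growth bound.

Pass to a subsequence on which $a\to a_\infty$ and $\Lambda\to\Lambda_\infty$ in $[1,\infty]$. Define a limit profile $\varphi$ and centring constants as follows.

- If $a_\infty<\infty$, put $\varphi=a_\infty b_{\Lambda_\infty}$ and $c=\hat c=0$.
- If $a_\infty=\infty$, let $\zeta$ be the maximizer of $b_1$. Put $\varphi=0$ on $\zeta+\mathbb Z$ and $\varphi=-\infty$ elsewhere, with $c=\log\int_0^Le^{\sigma b}$ and $\hat c=\max\sigma b$.

Let $\Psi(u,x)=\max_z[\varphi(z)-(x-z)^2/2u]$. For fixed $(u,x)$, its maximizer $z_*(u,x)$ is almost surely unique.

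**Lemma 5.** *Along such a deep subsequence, let $t_n/r\to u\in(0,\infty)$ and $x_n\to x$. Almost surely,*

$$
[\hat h(t_n,\ell x_n)-\hat c]/N\to\Psi(u,x),\qquad \hat y(t_n,\ell x_n)/\ell\to z_*(u,x).
$$

*If $t_n\ge1$, then in probability $[h(t_n,\ell x_n)-c]/N\to\Psi(u,x)$, and the law of $y/\ell$ under $\mu_{t_n,\ell x_n}$ tends to the point mass at $z_*(u,x)$.*

*Proof.* Put $y=\ell z$ in (3). By lemma 3, $|\eta|/N\le\epsilon_n(1+|z-x_n|)$ with $\epsilon_n\to0$ in probability, because $r^{1/3}/N$ and $r^{2/3}/\ell$ tend to zero.

If $a_\infty<\infty$, the exponent divided by $N$ converges locally uniformly to $\varphi(z)-(x-z)^2/2u$, with uniform quadratic decay. The prefactor is of order $N^{1/2}$, and Laplace's method applies.

If $a_\infty=\infty$, the measure $e^{\sigma b(y)-c}dy$ has mass one in each period. Its mass per period outside a fixed neighbourhood of $\zeta+\mathbb Z$ is at most $e^{-\gamma aN}$ eventually, for some random $\gamma>0$. This is negligible on the exponential scale $N$. Since $\log t_n\ll N$, Laplace's method applies again.

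The statements on $\hat h$ follow in the same way, with maxima in place of integrals. ∎

The last lemma says that over a short time step the interface is in equilibrium around the Hopf-Lax slope, uniformly in $\sigma$.

**Lemma 6.** *Suppose $\tau/s\to0$, $s\le L^{3/2}$ and $\tau\omega^2\to\infty$. Put $U=\hat y(s,0)/s$. Then $D(0)=\Gamma+o(\tau\omega^2)$, where, conditionally on $U$,*

$$
\Gamma\overset{d}=\tau U^2/2+H_0(\tau,U\tau). \tag{10}
$$

*Proof.* Fix $\epsilon>0$ and $J>0$, and let $R=J\tau\omega$. The first step is to show that both measures $\mu_{s,\pm R}$ give mass at least $\frac12$ to $|y-sU|\le\epsilon s\omega$, with probability tending to one. After passing to a subsequence, there are two cases.

- If $v(s)\tau^{1/3}\to0$, then $R$, $s^{2/3}$ and $\ell(s)$ are all negligible against $s\omega$. Lemma 4(a) and (9) suffice.
- If $v(s)\tau^{1/3}$ is bounded below, the sequence is deep with $r=s$, and $R\ll\ell(s)\le s\omega$. Lemma 5 applies with $x=0$.

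Now condition on $b$ and apply lemma 2 at time $s$, with $\theta=U$ and $d=\epsilon s\omega$. Here $K=(d-R)/s^{2/3}\to\infty$. The resulting bridge $\beta$ is independent of $U$ and of the noise after time $s$. Define $\Gamma$ by (6) with $\psi(y)$ replaced by $Uy+\beta(y)$. Then (10) follows from (4).

The new exponent also satisfies (7), after enlarging $M$. So $\Gamma=O(\tau\omega^2)$, and on the event $8M\le J$ both integrals receive at least half of their value from $|y|\le R$. Therefore (5) gives

$$
|D(0)-\Gamma|\le Q(R)+\log8,\qquad\langle Q(R)\rangle=8\epsilon J\tau\omega^2,
$$

outside an event whose probability is at most $C/J$ in the limit. Letting $\epsilon\to0$ and then $J\to\infty$ proves convergence in probability. The moments converge by (8). ∎

## 3. Results

### 3.1. Roughness

The two-times roughness is $w^2(\Delta t,t_w)=\langle\delta D(0)^2\rangle$, and $\hat w^2$ is its Hopf-Lax counterpart. It is governed by the two scales

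$$
A=\int_{t_w}^{t}v(r)^2dr,\qquad B=\min\{\Delta t^{1/3},L^{1/2}\}.
$$

The first measures the smoothing of the initial profile, and the second the thermal motion.

**Theorem 1.** *There is a universal constant $C$ such that, for all $T_0/T\in[0,\infty)$, $t_w\in\{0\}\cup[1,\infty)$, $\Delta t\ge C$ and $L\in[C,\infty]$,*

$$
C^{-1}(A+B)\le w(\Delta t,t_w)\le C(A+B).
$$

**Theorem 2.** *Along any sequence of parameters with $A/B\to\infty$,*

$$
\delta D(0)=\delta\hat D(0)+o(A),\qquad\liminf\hat w/A>0.
$$

*In particular, $w^2\simeq\hat w^2$.*

The crossover on the line involves two known objects. The first is the maximizer $Y$ of $W(y)-y^2/2$, which is $2^{2/3}$ times Chernoff's variable. Its density is expressed through Airy functions [12]. The second is

$$
g(x)=\lim_{\tau\to\infty}\tau^{-2/3}\operatorname{Var}H_0(\tau,x\tau^{2/3}),\qquad L=\infty.
$$

The limit exists and is positive, by the convergence in law to the Baik-Rains distributions [22] and lemma 1. Up to normalization, $g$ is the Prähofer-Spohn function [23].

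**Theorem 3.** *Let $L=\infty$ and $\kappa=T_0\Delta t/(Tt)$. As $\Delta t\to\infty$ and $\Delta t/t_w\to0$, uniformly in $T_0/T\in[0,\infty)$,*

$$
w^2\simeq\Delta t^{2/3}F(\kappa),\qquad F(\kappa)=\langle g(\kappa^{1/3}Y)\rangle+\tfrac14\operatorname{Var}(Y^2)\,\kappa^{4/3}. \tag{11}
$$

For fixed $T_0/T$ one has $\kappa\to0$, and (11) reduces to the stationary law, as in [5]. The first term of $F$ describes thermal fluctuations carried along by a random local slope, an effect known in turbulence as sweeping [24]. The second is the spread of the local growth velocities.

*Proof of the upper bound in theorem 1.* Let first $s\ge1$. If $\tau\le\min\{3s,2L^{3/2}\}$, then $A\asymp\tau v(s)^2$ and (8) suffices. If $4s<t\le2L^{3/2}$, divide $[s,t]$ geometrically with a ratio in $[2,4]$ and add the bounds (8). This shows that

$$
D(0)=O(A+B)\qquad\text{for } s\ge1,\ t\le2L^{3/2}. \tag{12}
$$

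In the remaining cases with $s\ge1$, one has $t>2L^{3/2}$ and $\tau>L^{3/2}$, so $B=L^{1/2}$. By lemma 4(c), $\delta h=O(B)$ at every time after $L^{3/2}$. This settles $s\ge L^{3/2}$. For smaller $s$, split the interval at $2L^{3/2}$ and use (12) on the first part.

Let now $s=0$. For $t\le\min\{t_0,2L^{3/2}\}$, use lemma 4(a). Otherwise lemma 4(c) gives $\delta D(0)=O((1+\sigma)L^{1/2})$. This is $O(B)$ if $\sigma\le1$ and $O(A)$ if $\sigma\ge1$. ∎

*Proof of theorem 2.* Take as reference time $r$ the median of $s$, $t_0$ and $t$. Direct integration gives

$$
A\asymp N\min\{1,\tau/s\}.
$$

The sequence is deep. Indeed, $N\to\infty$ because $B\ge1$. If $N/r^{1/3}$ stayed bounded, so would $A/\tau^{1/3}$. The inequality $N\le L^2/r$ would then also bound $N/L^{1/2}$, contradicting $A/B\to\infty$.

It suffices to argue along subsequences as in section 2.4, on which also $s/r\to s'\in[0,1]$ and $t/r\to t'\in[1,\infty]$. By (9), $\hat D(0)=O(A)$.

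*Comparable or distant times, $s'<t'$.* Here $A$ and $N$ are comparable. If $s'>0$ and $t'<\infty$, lemma 5 at both times and (12) give $D(0)-\hat D(0)=o(N)$.

If $s'=0$ and $t'<\infty$, then $r\le t_0$, so $N=\sigma^{4/3}r^{1/3}$ and $c=\hat c=0$. Lemma 4(a) and (9) show that $h(s,0)$ and $\hat h(s,0)$ are $o(N)$ and that $h(t,0)=O(N)$. Lemma 5 at time $t$ gives the same conclusion.

If $t'=\infty$, then $r\ge t_0$ and $N=L^2/r\gg L^{1/2}$. The oscillation of $\hat h(u,\cdot)$ is at most $L^2/8u$, and that of $h$ is bounded by lemma 4(c). For $s=0$ this already gives $\delta D(0)-\delta\hat D(0)=o(N)$. For $s\ge1$, replacing $t$ by $Kr$ changes both terms by $O(N/K)+o(N)$. The preceding cases then apply, and $K$ is sent to infinity.

*Close times, $s'=t'=1$.* Now $A\simeq\tau v(s)^2$ and $v(s)\tau^{1/3}\to\infty$. By lemma 1, the last term of (10) is $O(\tau^{1/3}+(v(s)\tau)^{1/2})$, which is $o(A)$. Lemma 6 gives $D(0)=\tau U^2/2+o(A)$. By (9) and lemma 5, the same holds for $\hat D(0)$.

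*Non-degeneracy.* For each fixed $x$, $\hat D(\ell x)/A$ converges in probability to a fixed positive multiple of

$$
\mathcal D(x)=\begin{cases}\Psi(t',x)-\Psi(s',x),&s'<t',\\ \frac12(z_*(1,x)-x)^2,&s'=t'=1,\end{cases} \tag{13}
$$

where $\Psi(0,\cdot)=\varphi$ and $\Psi(\infty,\cdot)=\max\varphi$. Almost surely $z=0$ is never a maximizer for $\Psi(u,0)$, so $\mathcal D(0)>0$.

With positive probability, however, there is a point $x_0$ that is its own unique maximizer for all finite $u\le t'$. If $\Lambda_\infty<\infty$, take a global maximum of $\varphi$.

If $\Lambda_\infty=\infty$, then $t'=1$. Take a local maximum $x_0$ of $\Psi(1,\cdot)$: any parabola touching the graph from below there has its apex at $x_0$. Such a point exists with positive probability. Indeed, the law of $\Psi(1,x)-\varphi(x)$ does not depend on $x$, whereas both $\varphi(\pm K)$ lie below $-\sqrt K$ with a positive probability independent of $K$.

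In either case $\mathcal D(x)\to0$ as $x\to x_0$. Hence $P(\mathcal D(x)\ne\mathcal D(0))>0$ for some rational $x$. Fatou's lemma and (2), applied to $\hat D$, give $\liminf\hat w/A>0$. ∎

*Proof of the lower bound in theorem 1.* If the bound fails, there is a sequence with $\tau,L\to\infty$ and $w/(A+B)\to0$. By theorem 2, $A/B$ is bounded along it. Constants in this proof may depend on that bound.

Put $\tau_1=\frac12\min\{\tau,L^{3/2}\}$ and $s_1=t-\tau_1$. Since $v$ decreases and $s_1-\tau_1\ge s$, one has $\tau_1v(s_1)^2\le A$. Thus $v(s_1)\le C\tau_1^{-1/3}$. By (7) and (E), the polymers running from time $t$ back to $s_1$ put half of their mass within a distance $O(\tau_1^{2/3})$.

Lemma 2 can therefore be applied on $[s_1,t]$ with $\theta=0$, $R=\tau_1^{2/3}$ and $d=K_1R$. For a large fixed $K_1$, (5) holds with probability at least $0.9$. At $x=\epsilon R$ one has $\langle Q(x)\rangle=8K_1\sqrt\epsilon\sqrt x$. For a small fixed $\epsilon$, Markov's inequality then gives, eventually,

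$$
P\big(|h(t,x)-h(t,0)-\beta(x)|\le\sqrt x/8\big)\ge0.8 .
$$

The variable $\beta(x)$ is Gaussian with variance at least $x/2$, and it is independent of $h(s,\cdot)$. It therefore differs from $h(s,x)-h(s,0)$ by at least $\sqrt x/4$ with probability at least $0.7$. Consequently $|D(x)-D(0)|\ge\sqrt x/8$ with probability at least $\frac12$. By (2), $w/B$ is bounded below, a contradiction. ∎

*Proof of theorem 3.* On the line, $U$ has the law of $vY$ with $v=v(s)$, and $v^3\tau\simeq\kappa$ for $\sigma>0$. Since $\langle H_0(\tau,x)\rangle=0$ for every $x$, (10) gives

$$
\operatorname{Var}\Gamma=\tfrac14\tau^2v^4\operatorname{Var}(Y^2)+\tau^{2/3}\langle g_\tau(v\tau^{1/3}Y)\rangle,
$$

where $g_\tau(x)=\tau^{-2/3}\operatorname{Var}H_0(\tau,x\tau^{2/3})$.

Lemma 1 gives $g_\tau(x)\le C(1+|x|)$, and (K3) gives $|g_\tau(x)^{1/2}-g_\tau(x')^{1/2}|\le|x-x'|^{1/2}$. So $g_\tau\to g$ locally uniformly. Along subsequences with bounded $\kappa$, dominated convergence yields $\operatorname{Var}\Gamma\simeq\tau^{2/3}F(\kappa)$. The same holds if $\kappa\to\infty$, since the $\kappa^{4/3}$ term then dominates both sides.

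Finally $\tau^{2/3}F(\kappa)\asymp(\tau\omega^2)^2$, so the error in lemma 6 is negligible. ∎

**Consequences on the line.** For $L=\infty$ one has $A/B\asymp\kappa^{2/3}$. Let $T_0/T$ and $\Delta t$ tend to infinity. Either $\kappa\to\infty$ and theorem 2 applies, or $\kappa$ stays bounded, so that $\Delta t/t_w\to0$ and theorem 3 applies. The leading term is thus known for every $t_w$.

With $\mathcal M(u)=\max_y[W(y)-y^2/2u]$, Brownian scaling gives the multiplicative form

$$
\hat w^2=(T_0/T)^{4/3}\,t_w^{2/3}\operatorname{Var}[\mathcal M(1+\Delta t/t_w)-\mathcal M(1)].
$$

The two asymptotes of [3] are therefore separated by a ballistic regime:

$$
w^2\simeq\begin{cases}g(0)\,\Delta t^{2/3},&\Delta t\ll t_wT/T_0,\\ \frac14\operatorname{Var}(Y^2)\,(T_0/T)^{4/3}\,t_w^{-4/3}\Delta t^2,&t_wT/T_0\ll\Delta t\ll t_w,\\ \operatorname{Var}[\mathcal M(1)]\,(T_0/T)^{4/3}\,\Delta t^{2/3},&\Delta t\gg t_w.\end{cases} \tag{14}
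$$

**Consequences on a ring.** In the saturation regime $\Delta t\ge\max\{t_w,L^{3/2}\}$, theorem 1 reads

$$
w^2\asymp L+\min\{LT_0/T,\ L^4/t_w^2\}.
$$

For $t_w\ge1$ this is bounded uniformly in $T_0$, whereas the EW value grows linearly with $T_0$ at every $t_w$. The possibility raised in [3], that the two models share their non-stationary saturation regime, is thus excluded.

The limit $t_w/t_0\to\infty$ with $A/B\to\infty$ will be called the *cap regime*. There $a_\infty=\infty$, and the profile is a single parabolic cap. Theorem 2 and (13) give

$$
\delta D(Lz)=\frac A2\Big[\operatorname{dist}(z,\zeta+\mathbb Z)^2-\frac1{12}\Big]+o(A),\qquad w^2\simeq\frac{L^4}{720}\Big(\frac1{t_w}-\frac1t\Big)^2. \tag{15}
$$

In particular, the saturation value is asymptotic to $L^4/(720t_w^2)$ for $L^{3/2}\sqrt{T/T_0}\ll t_w\ll L^{3/2}$.

### 3.2. Structure factor

The two-times structure factor is $S_n=L\langle|L^{-1}\int_0^LD(x)e^{-ik_nx}dx|^2\rangle$, with $k_n=2\pi n/L$. In [3] its saturation value consists of two $k_n^{-2}$ branches, joined at the inverse of one growing length. A deep quench opens a range between them.

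**Corollary 1.** *(a) In the cap regime, $S_n\simeq L(1/t_w-1/t)^2k_n^{-4}$ for each fixed $n\ne0$.*

*(b) Let $L=\infty$ and $t\ge1$. If $T_0/T\to\infty$, $x\to\infty$ and $x/\ell(t)\to0$, then*

$$
\langle[h(t,x)-h(t,0)]^2\rangle\simeq x+\langle Y^2\rangle v(t)^2x^2.
$$

*Proof.* Part (a) follows from (15) and Parseval's identity, since $x^2/2$ on $[-L/2,L/2]$ has Fourier coefficients $(-1)^n/k_n^2$.

For (b), the sequence is deep with $r=t$. By lemma 5, lemma 2 applies with $\theta=U=\hat y(t,0)/t$, $R=x$ and $d=\epsilon\ell(t)$, and then $\langle Q(x)\rangle=8\epsilon vx$. Lemma 4(b), summed over windows if $x>t^{2/3}$, shows that the increment is $O(x^{1/2}+vx)$. Letting $\epsilon\to0$ gives

$$
h(t,x)-h(t,0)=Ux+\beta(x)+o(x^{1/2}+vx),
$$

with $\beta$ independent of $U$. ∎

The initial roughness is thus smoothed on the scale $\ell(t)=(T_0/T)^{1/3}t^{2/3}$. The equilibrium value $x$ is reached only below the much shorter length $v(t)^{-2}=(T/T_0)\ell(t)$.

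### 3.3. Scattering function

The incoherent scattering function is $C_q=\langle e^{iq\delta D(0)}\rangle$. For the EW equation it equals $e^{-q^2w^2/2}$, and the data of [3] agreed with this relation. It cannot be exact even in equilibrium, since the Baik-Rains law is not Gaussian. In the ballistic regime it fails qualitatively.

**Corollary 2.** *In the middle regime of (14), with $\tilde q=q\,v(t_w)^2\Delta t/2$ fixed,*

$$
C_q\to\chi(\tilde q)=\langle e^{i\tilde q(Y^2-\langle Y^2\rangle)}\rangle .
$$

*As $\tilde q\to\infty$, $|\chi(\tilde q)|\simeq\rho_Y(0)\sqrt{\pi/\tilde q}$, where $\rho_Y$ is the density of $Y$.*

*Proof.* The close-times case of theorem 2 gave $D(0)=\tau U^2/2+o(A)$, which proves the limit. By [12], $\rho_Y$ is positive and is a product of two functions whose Fourier transforms are reciprocals of the Airy function on the imaginary axis, up to scaling. It is therefore smooth and rapidly decreasing with all its derivatives. The stationary phase formula at $Y=0$ gives the second statement. ∎

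The limiting decay is proportional to $\Delta t^{-1/2}$. It comes from the nearly horizontal parts of the interface, which all advance at almost the same velocity.

### 3.4. Roughness distribution

On a ring, let $\mathcal W=L^{-1}\int_0^L\delta D(x)^2dx$ be the fluctuating roughness, whose mean is $w^2$. In [3] the law of $\mathcal W/w^2$ was described by the variables $t_w/L^{3/2}$ and $\Delta t/L^{3/2}$. After a deep quench it already evolves on the shorter scale $t_0$.

**Corollary 3.** *If $A/B\to\infty$, then $\langle|\mathcal W/w^2-\hat{\mathcal W}/\hat w^2|\rangle\to0$. The law of $\hat{\mathcal W}/\hat w^2$ depends only on $t_w/t_0$ and $\Delta t/t_0$. For $t_w=0$ and $\Delta t\gg t_0$ it tends to the width distribution of the Brownian bridge [25]. In the cap regime it tends to the point mass at one.*

*Proof.* The triangle inequality in $L^2[0,L]$ and stationarity give

$$
\|\mathcal W^{1/2}-\hat{\mathcal W}^{1/2}\|_2\le\|\delta D(0)-\delta\hat D(0)\|_2 .
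$$

By theorem 2 this is negligible against $\hat w$, and the Cauchy-Schwarz inequality gives the first claim.

Rescaling space by $L$, time by $t_0$ and height by $\sigma L^{1/2}$ removes all other parameters from $\hat h$. For $t\gg t_0$ the oscillation of $\hat h(t,\cdot)$ is negligible against $\sigma L^{1/2}$, which gives the bridge law. The last claim follows from (15), because the squared width of the cap does not depend on its position. ∎

## 4. Conclusions

The two-times roughness of the KPZ equation has been determined up to universal constants, for every quench depth and for all times and sizes above the microscopic scale. At fixed $T_0/T$ this proves the growth and saturation exponents observed in [3], uniformly in the waiting time.

For $T_0\gg T$ the description by a single growing length is incomplete. The initial condition leaves behind slopes of order $v(t_w)$, and the interface equilibrates locally around them. These slopes end the quasi-equilibrium regime early, through the exact crossover (11). They also produce the ballistic regime, the second length and the algebraic scattering function.

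Two questions remain open. The aging function $f_1$ has not been computed here at a fixed ratio $T_0/T\ne1$, for comparable $\Delta t$ and $t_w$. The crossover (11) has been proved only on the line, and its extension to a ring requires control of the thermal motion of the centre of mass.
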